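\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{On the low-temperature critical lines of spin-S Ising models in a splitting field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously the low-temperature end of the critical line $\Delta_c(t)$ of the square-lattice spin-$S$ Ising models in a splitting field $\Delta_0$. For small $t=T/S^2$, we prove that $2-\Delta_c(t)$ lies between two constant multiples of $t^{3/8}\exp(-\sqrt{2\pi/t})$, both for the continuous Ising model and for every spin $S\ge t^{-3/4}$. With no restriction on $S$, the model is ordered for $\Delta_0<2-C\exp(-\sqrt{2\pi/t})$, and for integer $S$ it is never ordered when $\Delta_0>2$. These results replace the approximate bare-mass line of Fortin and Clusel in this region and rule out its end point $\Delta_0=4/\sqrt3$. The exponent $3/8$ comes from the logarithmic correction to the maximum of the two-dimensional Gaussian free field.
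\end{abstract}
\maketitle

The spin-$S$ Ising models have the symmetry of the model solved by Onsager but not its solvability, which makes them a natural test for methods that locate phase transitions. In a splitting field \cite{BC} the transition takes place along a line that is not known exactly for any $S\ge1$. Series expansions give accurate critical temperatures at $\Delta_0=0$ for several spins and for the continuous limit \cite{BCG}, and the lines for $S=1$ and $3/2$ have been traced numerically \cite{num}. On the rigorous side, comparison with spin $1/2$ bounds the critical temperature at $\Delta_0=0$ within constant factors \cite{MSW}. A tricritical point has been shown to exist for $S=1$ \cite{GKP}, and the transition is now known to be sharp for general even spin distributions \cite{sharp}, but these theorems do not locate the line. Fortin and Clusel \cite{FC}, extending a Grassmann treatment of $S=1$ \cite{CFP}, obtained a closed formula for all $S$ by neglecting the kinetic terms of a fermionic action. It is accurate to about one per cent at $\Delta_0=0$, and it predicts that the line of the continuous model ends at $\Delta_0=4/\sqrt3$. A separate body of work concerns the Gaussian free field between two hard walls, which is the continuous model at $\Delta_0=2$. This field is massive \cite{walls}, and Sakagawa found its mass to leading exponential order \cite{Sak}. Those papers do not treat the negative mass term that produces the transition.

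In this article we find the low-temperature end of the critical line, with proofs. We first rewrite the model as a free field between two walls with a negative squared mass, and single out the length $N$ over which the free field first reaches the walls. A Peierls argument on blocks of side $N$ shows that the model is ordered when the mass term is large compared with $N^{-2}$. A random-walk representation shows that it is disordered when that term is small. A comparison inequality then carries the result from continuous to discrete spins. The outcome is stated in Eqs.~(\ref{resA})--(\ref{resC}).

The Hamiltonian on the square lattice is
\begin{equation}
H=-\sum_{\langle xy\rangle}\sigma_x\sigma_y+\Delta_0\sum_x\sigma_x^2,\qquad \sigma_x\in\{-S,-S+1,\dots,S\}.
\end{equation}
We put $t=T/S^2$. The case $S=\infty$ is the continuous model, in which $\sigma_x/S$ has Lebesgue measure on $[-1,1]$ and $t$ is fixed. With
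\begin{equation}
\phi_x=\sigma_x/\sqrt T,\qquad W=t^{-1/2},\qquad \delta=W/S,\qquad \epsilon=2(2-\Delta_0),
\end{equation}
the Boltzmann weight becomes
\begin{equation}\label{weight}
w(\phi)=\exp\Big[\sum_{\langle xy\rangle}\phi_x\phi_y-\Delta_0\sum_x\phi_x^2\Big]
=\exp\Big[-\tfrac12\big(\phi,(\Lap-\epsilon)\phi\big)\Big],\qquad \phi_x\in\Gamma\cap[-W,W].
\end{equation}
Here $(\phi,\Lap\phi)=\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2$, and $\Gamma$ is $\delta\mathbb Z$, $\delta(\mathbb Z+\frac12)$ or $\mathbb R$ for integer, half-integer or infinite $S$. We write $\Gamma_0=\delta\mathbb Z$ in the first two cases and $\Gamma_0=\mathbb R$ in the third, where sums are read as integrals. Let $M$ be the limit of $\langle\phi_0\rangle$ in growing boxes with all boundary spins equal to $W$; any larger boundary value gives the same limit. The model is ordered if $M>0$, and $\Delta_c(t)=\sup\{\Delta_0:M>0\}$. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $W$ is larger than an absolute constant.

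We use two standard facts about ferromagnets with even, possibly site-dependent, single-spin measures. By the FKG inequality, $M$ is the right derivative of the pressure in a uniform field at zero. Moreover, if $M=0$ the Gibbs state is unique, hence flip-symmetric and mixing \cite{FKG}. By the Griffiths--Ginibre inequalities \cite{Gin}, in nonnegative fields the expectation of a product of spins, or of a nondecreasing function of one $|\phi_x|$, increases with the couplings, the fields, $\epsilon$, and the height of the walls at any site. In particular the model is ordered for all $\Delta_0<\Delta_c$.

For a positive definite matrix $Q$ on a torus $\T$, let $\Theta_Q=\sum_{\psi\in\Gamma_0^\T}e^{-(\psi,Q\psi)/2}$ and let $\gamma_Q$ be the corresponding probability measure. Then, for all $y$ and $f$ in $\mathbb R^\T$ \cite{Ban},
\begin{equation}\label{poisson}
\sum_{\psi\in y+\Gamma_0^\T}e^{-(\psi,Q\psi)/2}\le\Theta_Q,\qquad
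\gamma_Q\big(e^{(f,\psi)}\big)\le e^{(f,Q^{-1}f)/2}.
\end{equation}
Indeed, by Poisson summation the first sum has positive Fourier coefficients as a function of $y$, and the second bound follows by completing the square.

This already disposes of $\Delta_0>2$ when $S$ is an integer or infinite, at any temperature. Removing the walls increases the even moments of $\sum_x\phi_x$ and leaves the measure $\gamma_Q$ with $Q=\Lap+|\epsilon|$. Hence $\langle\exp(h\sum_x\phi_x)\rangle\le\exp(h^2|\T|/2|\epsilon|)$, the pressure has zero slope at $h=0$, and
\begin{equation}\label{two}
\Delta_c\le2\qquad(S\text{ integer or infinite}).
\end{equation}

For $\Delta_0<2$ the relevant length is set by the extremes of the free field. Define
\begin{equation}
H_N=\sqrt{2/\pi}\,\big(\ln N-\tfrac38\ln\ln N\big).
\end{equation}
We need two published results.
\begin{itemize}
\item[(i)] For the Gaussian field of covariance $\Lap^{-1}$ in an $N\times N$ box with zero boundary values, $\max_x\phi_x-H_N$ is tight as $N\to\infty$ \cite{BZ}.
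\item[(ii)] Suppose a centered Gaussian field on such a box has constant variance at most $(2\pi)^{-1}\ln N+C$, and mean square increments at most $\pi^{-1}\ln|x-y|+C$ for $x\ne y$. Then its maximum exceeds $H_N+z$ with probability at most $C'ze^{-\sqrt{8\pi}z}$ for $z\ge1$, where $C'$ depends only on $C$ (Proposition 1.1 of \cite{DRZ}).
\end{itemize}
If $H_N=W+O(1)$, then $\ln N=\sqrt{\pi/2}\,W+\frac38\ln W+O(1)$. In that case $N^{-2}$ is within constant factors of
\begin{equation}\label{rho}
\rho(W)=W^{-3/4}e^{-\sqrt{2\pi}\,W}=t^{3/8}e^{-\sqrt{2\pi/t}} .
\end{equation}

Let us first establish order, for all $S$ at once. We run a Peierls argument for block averages, as in \cite{GJS}, using chessboard estimates \cite{FILS}. Take $\epsilon=N^{-2}$ and tile a large torus by $n$ blocks $B$ of side $N$, with an even number of blocks in each direction. Let $\Phi_B$ be the average of $\phi$ over $B$, and $P$ the orthogonal projection on functions that are constant on each block. Put
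\begin{equation}
Q_0=\Lap+N^{-2},\qquad R=2N^{-2}(1-P),\qquad Q=Q_0-R .
\end{equation}
The Neumann Laplacian of a block has gap $4\sin^2(\pi/2N)\ge4N^{-2}$, so $0\le R\le\Lap/2\le Q_0/2$ and $Q$ is positive definite. Applying $(1-y)^{-1}\le1+2y$, valid for $0\le y\le\frac12$, to the matrix $Q_0^{-1/2}RQ_0^{-1/2}$ gives
\begin{equation}\label{cov}
Q^{-1}\le\mathcal C:=Q_0^{-1}+4N^{-2}Q_0^{-2}.
\end{equation}
The point of this choice of $Q$ is the identity
\begin{equation}\label{ident}
w(\phi)=\exp\Big[-\tfrac12(\phi,Q\phi)+\sum_B\Phi_B^2\Big],
\end{equation}
which allows upper and lower bounds on partition functions in terms of the same $\Theta_Q$.

Fix $a\ge1$, to be chosen below. Let $b$ be the least element of $\Gamma$ with $b\ge2a$; then $b\le W$, since $W\in\Gamma$ is large. Suppose for the moment that, on all large tori,
\begin{equation}\label{cond}
\gamma_Q\Big(\max_{x\in B}|\psi_x|\le W-b\Big)\ge\tfrac12 .
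\end{equation}
By (\ref{ident}) and (\ref{poisson}), the configurations with $|\Phi_B|<a$ in every block have total weight at most $e^{a^2n}\Theta_Q$. To bound the full partition function $\mathcal Z$ from below, keep only $\phi=b+\psi$ with $\psi_x\in\Gamma_0$ and $|\psi_x|\le W-b$. We have
\[
w(b+\psi)=w(\psi)\exp\Big[\tfrac12b^2n+N^{-2}b\sum_x\psi_x\Big].
\]
Averaging over $\pm\psi$ and using (\ref{ident}) gives $\mathcal Z\ge e^{2a^2n}\,\Theta_Q\,\gamma_Q(\max_\T|\psi|\le W-b)$.

Both $\gamma_Q$ and the spin model are reflection positive across the lines between blocks, because the terms containing $P$ stay inside single blocks. For such a measure, the chessboard estimate says that a symmetric block event occurs in $k$ given blocks with probability at most $p^{k/n}$, where $p$ is the probability that it occurs in all blocks. Applied to $\gamma_Q$ with $k=1$, it turns (\ref{cond}) into $\gamma_Q(\max_\T|\psi|\le W-b)\ge2^{-n}$. Applied next to the spin model, it gives for distinct blocks
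\begin{equation}\label{small}
\PP\big(|\Phi_{B_i}|<a,\ i=1,\dots,k\big)\le\big(2e^{-a^2}\big)^k .
\end{equation}

Jumps between blocks are controlled by Gaussian domination \cite{FSS}, which states that $\langle\exp\sum_eg_e\nabla_e\phi\rangle\le\exp(\frac12\sum_eg_e^2)$ for any real numbers $g_e$ on the bonds. For adjacent blocks $B,B'$, join each site of $B$ to its translate in $B'$ by a straight path. This writes $\Phi_B-\Phi_{B'}=\sum_eg_e\nabla_e\phi$, with $|g_e|\le1/N$ on at most $2N^2$ bonds of $B\cup B'$. For $k$ disjoint adjacent pairs, the exponential Chebyshev inequality then gives
\begin{equation}\label{jump}
\PP\big(\Phi_{B_i}-\Phi_{B_i'}\ge a,\ i=1,\dots,k\big)\le e^{-ka^2/4}.
\end{equation}

Call an adjacent pair broken if exactly one of $\Phi_B,\Phi_{B'}$ is positive. A broken pair has $|\Phi_B-\Phi_{B'}|\ge|\Phi_B|$, so one of the three events $|\Phi_B|<a$, $\Phi_B-\Phi_{B'}\ge a$, $\Phi_{B'}-\Phi_B\ge a$ occurs. Among $r$ given pairs we can select $k\ge r/7$ disjoint ones. If all are broken, at least half of these fall under (\ref{small}) or at least half fall under (\ref{jump}). For large $a$ the probability is therefore at most $(3e^{-a^2/8})^k\le\theta^r$, with $\theta=(3e^{-a^2/8})^{1/7}$. We fix $a$ so large that
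\[
3\theta<1,\qquad 2\sum_{r\ge4}r(3\theta)^r\le\tfrac1{10},\qquad e^{-a^2}\le\tfrac1{10}.
\]

Assume now that $M=0$. The torus states converge to the unique Gibbs state, which inherits these bounds. In that state there is no infinite contour of broken pairs. Two blocks with $\Phi_B>0\ge\Phi_{B'}$ must then be separated by a closed contour around one of them, so this event has probability at most $1/10$ at any distance. By mixing, its probability tends to $p(1-p)$, where $p=\PP(\Phi_B>0)$. Flip symmetry and (\ref{small}) give $0.4\le p\le0.5$, a contradiction. Thus (\ref{cond}) implies order at $\epsilon=N^{-2}$.

It remains to see how large $N$ can be in (\ref{cond}). The matrix $\mathcal C$ is translation invariant, with Fourier transform
\[
(\lambda_p+N^{-2})^{-1}+4N^{-2}(\lambda_p+N^{-2})^{-2},\qquad\lambda_p=4-2\cos p_1-2\cos p_2 .
\]
On large tori the first term contributes $(2\pi)^{-1}\ln N+O(1)$ to the variance, and at most $\pi^{-1}\ln|x-y|+C$ to the mean square increments. The second term contributes $O(1)$ to both.

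For finite $S$, both $\psi_x$ and $W-b$ belong to $\delta\mathbb Z$. Hence $|\psi_x|>W-b$ forces $|\psi_x|\ge W-b+\delta>W-2a$, however large $\delta$ is. By (\ref{poisson}), (\ref{cov}) and a union bound, this happens somewhere in $B$ with probability at most
\[
2N^2\exp\Big[-\frac{(W-2a)^2}{\pi^{-1}\ln N+C}\Big].
\]
This is at most $1/2$ for $N=\lfloor ce^{\sqrt{\pi/2}\,W}\rfloor$ with $c$ small, so
\begin{equation}\label{upall}
2-\Delta_c\le Ce^{-\sqrt{2\pi}\,W}\qquad(S<\infty).
\end{equation}

For $S=\infty$ we have $b=2a$, and $\gamma_Q$ is Gaussian. By Anderson's inequality \cite{And}, increasing the covariance from $Q^{-1}$ to $\mathcal C$ can only decrease the probability in (\ref{cond}). Applying (ii) to $\pm\psi$, we obtain (\ref{cond}) as soon as $H_N\le W-C$. The largest such $N$ gives
\begin{equation}\label{upinf}
2-\Delta_c\le C\rho(W)\qquad(S=\infty).
\end{equation}

We turn to the converse bound for $S=\infty$, and take $\epsilon\ge0$. Let $\omega_s$ be the continuous-time walk that jumps to each neighbor at rate one. Let $\ell_s(z)$ be the time it spends at $z$ before $s$, and $\tau_\Omega$ its exit time from a finite set $\Omega$. For the model in $\Omega$ with constant boundary value $\beta\ge0$, define
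\[
q^\beta_\Omega(\ell)=\Big\langle\prod_{z\in\Omega}\ind\{\phi_z^2+2\ell(z)\le W^2\}\Big\rangle^\beta_\Omega .
\]
The random-walk representation \cite{BFS}, or equivalently the isomorphism theorems of Dynkin and Eisenbaum \cite{iso}, gives
\begin{align}
\langle\phi_x\phi_y\rangle^0_\Omega&=\E_x\int_0^{\tau_\Omega}e^{\epsilon s}\,q^0_\Omega(\ell_s)\,\ind\{\omega_s=y\}\,ds,\label{dynkin}\\
\langle\phi_x\rangle^\beta_\Omega&=\beta\,\E_x\big[e^{\epsilon\tau_\Omega}q^\beta_\Omega(\ell_{\tau_\Omega})\big].\label{eisen}
\end{align}
These formulas also hold with site-dependent walls.

From them we derive a finite-box criterion of the Simon--Lieb type \cite{SL,BFS}. Let $\Lambda$ be an $N\times N$ box well inside $\Omega$, let $\tau=\tau_\Lambda$, and let $q$ denote $q^0_\Lambda$ at $\epsilon=0$. For $\ell$ supported in $\Lambda$ we claim that $q^\beta_\Omega(\ell)\le q(\ell)$. Indeed, each of these quantities equals $\exp(-\int_0^\infty\langle\mathcal N\rangle_r\,dr)$, where $\mathcal N$ counts the sites with $\phi_z^2+2\ell(z)>W^2$ and $\langle\cdot\rangle_r$ carries the extra weight $e^{-r\mathcal N}$. By the Griffiths--Ginibre inequalities, $\langle\mathcal N\rangle_r$ decreases when the bonds leaving $\Lambda$ are cut and $\epsilon$ is set to zero.

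Now stop the walk in (\ref{eisen}) at time $\tau$. The probability $q^\beta_\Omega(\ell_\tau+\ell')$ is $q^\beta_\Omega(\ell_\tau)$ times the probability associated with $\ell'$ in the model whose walls are lowered to $(W^2-2\ell_\tau(z))^{1/2}$. By the strong Markov property, the rest of the walk yields the magnetization of that model at $\omega_\tau$. This is at most $\langle\phi_{\omega_\tau}\rangle^\beta_\Omega$. Taking $\beta=W$ and letting $\Omega$ grow, we obtain for every $x\in\Lambda$
\begin{equation}\label{lieb}
M\le M\,\E_x\big[e^{\epsilon\tau}q(\ell_\tau)\big].
\end{equation}
So it suffices to find one $x$ for which this expectation is less than one.

To do so we show that the walls reduce the fluctuation of $\sum_{x\in\Lambda}\phi_x$ by a fixed fraction. Let $\phi$ be the free field in $\Lambda$, with zero boundary values and no walls. By (i) there is a constant $A$ with $\PP(|\max\phi-H_N|>A)\le1/40$ for all large $N$. Choose the largest $N$ with $H_N\le W-A$, so that $\PP(\max|\phi|\le W)\ge0.95$. Let $\Lambda'$ be the central box of side $\lfloor N/2\rfloor$. We recall the standard bounds
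\begin{equation}\label{exit}
\E_x\tau^k\le k!\,(CN^2)^k\quad(x\in\Lambda),\qquad \E_x\tau\ge cN^2\quad(x\in\Lambda').
\end{equation}
The variance of $\sum_x\phi_x$ is $V=\sum_x\E_x\tau$, which lies between $cN^4$ and $CN^4$. Put $Y=V^{-1/2}\sum_x\phi_x$ and decompose $\phi=Yf+\phi^\perp$, with $\phi^\perp$ independent of the standard Gaussian variable $Y$. Here $f(x)=V^{-1/2}\E_x\tau$, so $0\le f\le C$ on $\Lambda$ and $f\ge c$ on $\Lambda'$. The function
\[
g(y)=\PP\big(\max_\Lambda|yf+\phi^\perp|\le W\big)
\]
is even and nonincreasing in $|y|$, by Anderson's inequality. Since $\E g(Y)\ge0.95$ and $\PP(|Y|\ge\frac12)>0.6$, we have $g(y)\ge0.9$ for $|y|\le\frac12$.

On $\Lambda'$, the field $\phi$ is the sum of the free field of $\Lambda'$ and an independent symmetric field. The latter is nonnegative at the maximizer of the former with probability at least $1/2$. As $H_{\lfloor N/2\rfloor}=W+O(1)$, it follows that $\max_{\Lambda'}\phi\ge W-C$ with probability at least $0.48$. Discarding the event $|Y|>3$, we get $\max_{\Lambda'}\phi^\perp\ge W-C$ with probability at least $0.47$. Therefore $g(y)\le0.6$ for $|y|\ge y_0$, where $y_0\ge1$ is an absolute constant.

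With $Y'$ an independent copy of $Y$, we have
\[
2\,\mathrm{Cov}(Y^2,g(Y))=\E\big[(Y^2-Y'^2)(g(Y)-g(Y'))\big]\le-c,
\]
because the integrand is never positive and is bounded away from zero when $|Y|\le\frac12$ and $|Y'|\ge y_0$. The variance of $\sum_x\phi_x$ between the walls is thus
\[
V_W=V\,\frac{\E[Y^2g(Y)]}{\E g(Y)}\le(1-c)V .
\]
On the other hand, $q(\ell_s)$ decreases with $s$. Equation (\ref{dynkin}) at $\epsilon=0$, the Cauchy--Schwarz inequality and (\ref{exit}) give
\[
cN^4\le V-V_W=\sum_x\E_x\int_0^\tau\big(1-q(\ell_s)\big)ds
\le\sum_x\E_x\big[\tau(1-q(\ell_\tau))\big]
\le CN^4\max_x\big(1-\E_xq(\ell_\tau)\big)^{1/2}.
\]
Hence $\E_xq(\ell_\tau)\le1-c$ for some $x$. By (\ref{exit}) again, $\E_x(e^{\epsilon\tau}-1)\le C\epsilon N^2$ when $\epsilon N^2$ is small. The expectation in (\ref{lieb}) is then less than one whenever $\epsilon N^2$ is below an absolute constant, and
\begin{equation}\label{lowinf}
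2-\Delta_c\ge c\rho(W)\qquad(S=\infty).
\end{equation}

To carry (\ref{upinf}) and (\ref{lowinf}) to finite spins we compare single-spin measures, in the spirit of Wells' inequality \cite{MSW} and with the duplicate variables of \cite{Gin}. For an even measure $\mu$ supported in $[-W',W']$, let $Z_\mu(h)=\int e^{h\phi}d\mu$ and $\chi_\mu=(\ln Z_\mu)''$. For the interaction $\exp\sum_{\langle xy\rangle}\phi_x\phi_y$, we claim that
\begin{equation}\label{compare}
\chi_\mu\le\chi_\nu\text{ on }[-4W',4W']\ \text{ and $\mu$ ordered}\quad\Longrightarrow\quad\nu\text{ ordered}.
\end{equation}
The ratio $F=Z_\nu/Z_\mu$ is even and log-convex on this interval, hence convex. Consider a box with boundary value $W'$ in which each site carries $\mu$ or $\nu$. Replacing $\mu$ by $\nu$ at a site $x\ne0$ multiplies the law of the other spins by $F(h_x)$, where $h_x=\sum_{y\sim x}\phi_y$. Write two independent copies of the system as $u+v$ and $u-v$, and put $\bar u=\sum_{y\sim x}u_y$ and $\bar v=\sum_{y\sim x}v_y$. Then
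\[
\mathrm{Cov}(\phi_0,F(h_x))=\E\big[v_0\,\big(F(\bar u+\bar v)-F(\bar u-\bar v)\big)\big].
\]
With $j_r(y)=\mathrm{sgn}(y)\ind\{|y|>r\}$, which is odd and nondecreasing, we have
\[
F(\bar u+\bar v)-F(\bar u-\bar v)=\iint_{r,s>0,\ r+s<4W'}\big[F''(r+s)+F''(r-s)\big]\,j_r(\bar u)\,j_s(\bar v)\,dr\,ds .
\]
Given all the $|u_y|$ and $|v_y|$, the signs of $u$ and of $v$ form two independent Ising ferromagnets. The first is in a nonnegative field and the second is in zero field. The FKG inequality shows that $j_r(\bar u)$ and $v_0j_s(\bar v)$ have nonnegative conditional expectations. The covariance is therefore nonnegative, and the replacement does not decrease $\langle\phi_0\rangle$. After replacing every site except the origin, we find
\[
\langle\phi_0\rangle_\mu\le\frac{\langle Z_\mu'(h_0)/Z_\nu(h_0)\rangle_\nu}{\langle Z_\mu(h_0)/Z_\nu(h_0)\rangle_\nu}.
\]
The function in the numerator is odd. If $\nu$ is not ordered, the right side tends to zero as the box grows, which proves (\ref{compare}).

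Now let $S\ge t^{-3/4}$, which means $\delta^2\le1/W$. Let $|\Delta_0-2|\le W^{-2}$ and $\eta=e^{-3W}$. Denote by $\mu$ the measure $e^{-\Delta_0\phi^2}$ on $\Gamma\cap[-W,W]$, and by $\mu_\pm$ the continuous measures $e^{-(\Delta_0\mp\eta)\phi^2}d\phi$ on $|\phi|\le W\pm2$. We verify that, for large $W$,
\begin{equation}\label{order}
\chi_{\mu_-}(h)\le\chi_\mu(h)\le\chi_{\mu_+}(h)\qquad\text{for }|h|\le4(W+2).
\end{equation}
These are the variances of the three measures tilted by $e^{h\phi}$. By symmetry take $h\ge0$, and put $d=W-h/4\in[-2,W]$. Without the walls, all three tilted measures have mean $h/4+O(1/W)$. Their variances are then
\[
\frac1{2(\Delta_0+\eta)},\qquad\frac1{2\Delta_0}+O\big(\delta^{-2}e^{-\pi^2/(\Delta_0\delta^2)}\big),\qquad\frac1{2(\Delta_0-\eta)},
\]
the middle one by Poisson summation. The error term is $O(e^{-4W})=o(\eta)$, so these three numbers are in increasing order.

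Removing an event $O$ of probability $p$ from the law of a centered variable $X$ lowers its variance by
\[
D=\frac{\E[(X^2-\E X^2)\ind_O]}{1-p}+\Big(\frac{\E[X\ind_O]}{1-p}\Big)^2 .
\]
Suppose the nearer wall is at distance $d'\le W+2$ from $h/4$, with $d'$ larger than an absolute constant. Up to distance $d'+1$ the tilted weights are within constant factors of $e^{-2(\phi-h/4)^2}$. The strip of width $\frac12$ behind that wall gives $D\ge ce^{-2(d'+1/2)^2}$, while the Gaussian tails give $D\le Cd'^2e^{-2d'^2}$. Hence $e^{-2(d'+1)^2}\le D\le e^{-2(d'-1)^2}$. The three distances are $d-2$, $d$ and $d+2$, so the losses satisfy $D_{\mu_+}\le D_\mu\le D_{\mu_-}$. This proves (\ref{order}) for $d\ge d_0$, with $d_0$ an absolute constant.

For $-2\le d\le d_0$, the three variances converge uniformly as $W\to\infty$ to $\kappa(d-2)$, $\kappa(d)$ and $\kappa(d+2)$. Here $\kappa(d)$ is the variance of the density proportional to $e^{-2y^2}\ind\{y\le d\}$. It is continuous and strictly increasing \cite{Sam}, so (\ref{order}) holds in this range too.

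Finally, $\rho(W\pm2)$ is within constant factors of $\rho(W)$, and $\eta=o(\rho(W))$ because $3>\sqrt{2\pi}$. For $\Delta_0=2-C\rho(W)$ with $C$ large, $\mu_-$ is ordered by (\ref{upinf}), and so is $\mu$ by (\ref{compare}). For $\Delta_0=2-c\rho(W)$ with $c$ small, $\mu_+$ is not ordered by (\ref{lowinf}), and neither is $\mu$.

Together with (\ref{two}) and (\ref{upall}), this proves the following. {\it There are absolute constants $t_0,c,C>0$ such that, for $0<t\le t_0$,}
\begin{align}
&\Delta_c(t)\ge2-Ce^{-\sqrt{2\pi/t}}&&\text{for every }S,\label{resA}\\
&\Delta_c(t)\le2&&\text{for $S$ integer or infinite},\label{resB}\\
&c\,t^{3/8}e^{-\sqrt{2\pi/t}}\le2-\Delta_c(t)\le C\,t^{3/8}e^{-\sqrt{2\pi/t}}&&\text{for }t^{-3/4}\le S\le\infty .\label{resC}
\end{align}
Equation (\ref{resC}) shows that the constant $\sqrt{2\pi}$ in (\ref{resA}) is optimal. Some restriction on $S$ is necessary in (\ref{resC}). A half-integer spin has $|\sigma_x|\ge\frac12$, so it is ordered at every $\Delta_0$ once $T$ is below a quarter of Onsager's temperature.

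We can now compare with the line of Ref.~\cite{FC}, which is the zero set of
\begin{equation}
m_S=\sum_{\sigma=-S}^Se^{-\Delta_0\sigma^2/T}\big[1-\sinh(2\sigma^2/T)\big].
\end{equation}
For integer $S$, $m_S$ tends to $1-S$ as $T\to0$ at $\Delta_0=2$, and to $1$ as $\Delta_0\to\infty$ at fixed $T$. For every integer $S\ge2$ it therefore vanishes at some $\Delta_0>2$ at low temperature, where by (\ref{resB}) there is no ordered phase. For the continuous model, the line ends at $\Delta_0=2$ rather than at $4/\sqrt3\simeq2.309$, and it does so with an essential singularity. Since order increases with $W$ at fixed $\Delta_0$, Eq.~(\ref{resC}) can be inverted. With $\lambda=\ln[1/(2-\Delta_0)]$,
\begin{equation}
\sqrt{2\pi/t_c}=\lambda-\tfrac34\ln\lambda+O(1)\qquad(S=\infty,\ \Delta_0\uparrow2),
\end{equation}
so the critical temperature vanishes only as $2\pi/\lambda^2$.

By viewing the spin-$S$ Ising model as a free field between two walls, we have located the low-temperature end of its critical line rigorously. The distance from $\Delta_0=2$ is determined up to a constant factor for continuous spins and for $S\ge t^{-3/4}$, and it is exponentially small uniformly over all integer spins. We have not evaluated the constants, so these results do not improve the numerical estimates at $\Delta_0=0$. The precise size of $2-\Delta_c$ for $S<t^{-3/4}$, and the existence of a limiting prefactor in (\ref{resC}), are not settled here.

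\end{document}
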